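# Exact Principal Component Analysis for Functional Data on Riemannian Manifolds

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The natural target of principal component analysis for random trajectories on a Riemannian manifold is the time-varying geodesic submanifold with the smallest residual variance. Existing theory replaces this target by a linear surrogate on tangent spaces. We show that the surrogate can miss almost all of the variation captured by a single exact component, and we develop the statistical theory of the exact problem. On every complete manifold, with bounded data, scores and basis functions, a best submanifold exists, and least squares attains its residual variance at the rate $n^{-1/2}$. This rate is minimax optimal on every manifold and for every number of components. The residual variances satisfy a central limit theorem uniformly over all submanifolds. These results need no curvature condition, no unique Fréchet mean, no restriction on cut loci and no smoothness of the basis functions. On analytic manifolds, the components themselves are root-$n$ consistent under an analogue of the eigengap condition. The main tool is a contraction inequality, free of logarithmic factors, for infima of affine functionals of an infinite-dimensional parameter.

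*Key words and phrases:* Central Limit Theorem, Dimension Reduction, Functional Data Analysis, Gaussian Complexity, Minimax Rate, Principal Geodesic Analysis

**MSC2020 Subject Classification:** Primary 62R10, 62R30; secondary 62H25, 60F17.

## 1 Introduction

In a Hilbert space, the leading eigenfunctions of the covariance operator span the best linear approximation to a random function. On a curved space, spectral decomposition and best approximation are different problems. Dai and Müller (2018) formulated the best approximation of a manifold-valued trajectory by a $K$-dimensional time-varying geodesic submanifold, and used it as the benchmark in their simulations. For their theory they turned to Riemannian functional principal component analysis (RFPCA), which applies linear methods to the logarithms of the data at the Fréchet mean. Later work made RFPCA fully intrinsic (Lin and Yao 2019), extended it to sparse designs (Dai et al. 2021; Shao et al. 2022), and determined minimax rates (Chang and Hu 2026). All of these results concern the tangent space surrogate.

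Exact least squares criteria have been studied for non-functional data (Huckemann et al. 2010; Sommer et al. 2014; Pennec 2018), with asymptotic theory based on finite-dimensional parameter spaces (Huckemann and Eltzner 2018). Bigot et al. (2017) proved consistency in the Wasserstein space over the line, which is a convex subset of a Hilbert space. To our knowledge, not even consistency has been established for the exact functional problem on a curved manifold.

There are three obstacles. The basis functions range over a set that is not totally bounded, so entropy bounds for nonlinear reconstruction maps (Lee and Raginsky 2019) do not apply. The reconstruction is nonlinear and the loss is not differentiable at the cut locus, which excludes the Hilbert space arguments of Maurer and Pontil (2010). Finally, each trajectory selects its own scores from a continuum. Discretizing the scores and applying vector contraction (Maurer 2016; Foster and Rakhlin 2019) costs a power of the number of grid points. Even a logarithmic loss would be too large for a central limit theorem.

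We define the exact problem in Section 2, where Proposition 1 shows that RFPCA can be an arbitrarily poor substitute for it. Section 3 contains existence (Proposition 2), the minimax rate (Theorem 1), the uniform central limit theorem (Theorem 2), and the rate for the components (Theorem 3). The three theorems rest on a general inequality, Theorem 4. Section 4 treats longitudinal compositional data. Proofs are collected in the Appendix.

## 2 Exact principal components for random trajectories on a Riemannian manifold

### 2.1 Preliminaries

Let $\mathcal M$ be a smooth complete Riemannian manifold with geodesic distance $d_{\mathcal M}$ and exponential maps $\exp_y$. We regard $\mathcal M$ as a closed submanifold of $\mathbb R^{d_0}$. The embedding only serves to compare tangent vectors at different points and need not be isometric.

Fix a closed geodesic ball $S\subset\mathcal M$ of any positive radius. For compact $\mathcal M$ one may take $S=\mathcal M$. Let $\mathcal T=[0,1]$, and let $\mathcal X$ be the space of continuous curves $\mathcal T\to S$ with the supremum metric $d_{\mathcal X}$. The random trajectory $X$ has law $P$ on $\mathcal X$.

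### 2.2 Exact functional principal component analysis

Fix $K\ge1$, $r>0$ and $b\ge\sqrt{2K}$, and define the compact set
$$Z=\Big\{(y,v_1,\dots,v_K): y\in S,\ v_k\in T_y\mathcal M,\ \sum_k|v_k|^2\le b^2\Big\}\subset\mathbb R^m,\qquad m=(K+1)d_0 .$$
Let $\Theta$ consist of all measurable $\theta=(\nu,\psi_1,\dots,\psi_K):\mathcal T\to Z$ with $\int\langle\psi_k(t),\psi_l(t)\rangle\,dt=\delta_{kl}$. Thus $\nu$ is a base curve and the $\psi_k$ are orthonormal vector fields along it.

Write $A=\{a\in\mathbb R^K:|a|\le r\}$ and $A_k=\{a\in A:a_l=0\text{ for }l>k\}$. The curves $t\mapsto\exp_{\nu(t)}\sum_la_l\psi_l(t)$, $a\in A_k$, form the $k$th time-varying geodesic submanifold of $\theta$. The squared distance from $x\in\mathcal X$ to this submanifold is
$$f_{\theta,k}(x)=\min_{a\in A_k}\int_{\mathcal T}\ell(x(t),a,\theta(t))\,dt,\qquad \ell\big(y',a,(y,v_1,\dots,v_K)\big)=d_{\mathcal M}\Big(y',\exp_y\sum_la_lv_l\Big)^2, \tag{1}$$
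and the residual variance is $U_k(\theta)=Ef_{\theta,k}(X)$. For weights $w_0,\dots,w_K\ge0$ that sum to one, with $w_0<1$, put
$$f_\theta=\sum_kw_kf_{\theta,k},\qquad F(\theta)=Ef_\theta(X),\qquad F^*=\inf_\Theta F. \tag{2}$$

For $w_K=1$ and $\nu$ fixed at the Fréchet mean function, this is criterion (3) of Dai and Müller (2018), with the bounds $r$ and $b$ added. When all weights are positive, minimizing $F$ produces ordered, nested components, as in Pennec (2018).

The bounds may be arbitrarily large, but the bound on the scores cannot be dropped. On the circle, let $\psi_1$ take rationally independent values on the cells of a fine partition of $\mathcal T$. By Kronecker's theorem, the functions $a\psi_1$, $a\in\mathbb R$, approximate every step function on this partition modulo $2\pi$. With unbounded scores, $\inf U_1$ would therefore be zero for every $P$. This is the functional version of the familiar problem of dense geodesics on a torus.

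### 2.3 Comparison with the tangent space method on the sphere

RFPCA takes $\nu$ to be the Fréchet mean function $\mu$, and $\psi_k$ to be the covariance eigenfunctions of $V(t)=\log_{\mu(t)}X(t)$. The fraction of variance explained (FVE) by a submanifold is one minus the ratio of its residual variance to $E\int d_{\mathcal M}(X(t),\mu(t))^2dt$.

**Proposition 1.** *For every $\epsilon>0$ and $K'\ge1$ there is a process on the unit two-sphere with a unique, nondegenerate Fréchet mean function $\mu$ and smooth trajectories inside the injectivity radius at $\mu$, such that:*

1. *the submanifold generated by the first $K'$ RFPCA eigenfunctions has FVE below $\epsilon$, however the scores are chosen;*
2. *a one-dimensional geodesic submanifold based at $\mu$, with $r=\pi$, has FVE above $1-\epsilon$.*

### 2.4 Estimation

Given fully observed independent copies $X_1,\dots,X_n$ of $X$, let
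$$\hat U_k(\theta)=\frac1n\sum_{i=1}^nf_{\theta,k}(X_i),\qquad \hat F=\sum_kw_k\hat U_k,\qquad \hat\theta\in\operatorname*{arg\,min}_\Theta\hat F .$$
No smoothing or sieve is used. Suprema over $\Theta$ are measurable, because $f_{\theta,k}$ is Lipschitz in $\theta$ for the separable $L^2$ metric. Statements about $\hat\theta$ hold for any choice of minimizer, with outer expectations if necessary.

## 3 Theoretical properties of exact functional principal component analysis

The basic assumptions are those of Section 2.1.

**(A1)** $\mathcal M$ is complete, connected and of positive dimension.

**(B1)** The trajectories of $X$ are continuous and take values in $S$.

Although $\Theta$ is not compact in $L^2$ and $F$ is not convex, the problem has a solution.

**Proposition 2.** *Under (A1) and (B1), $F$ and $\hat F$ attain their minima on $\Theta$. The same holds when the base curve is prescribed.*

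Our main result determines how well this solution can be learned.

**Theorem 1.** *Under (A1) there are constants $0<c\le C<\infty$, depending only on $\mathcal M,S,K,r,b$ and the weights, such that for all $n\ge1$*
$$\sup_PE\max_{k\le K}\sup_{\theta\in\Theta}|\hat U_k(\theta)-U_k(\theta)|\le\frac C{\sqrt n}, \tag{3}$$
$$\frac c{\sqrt n}\le\inf_{\tilde\theta}\sup_PE\{F(\tilde\theta)-F^*\}\le\sup_PE\{F(\hat\theta)-F^*\}\le\frac{2C}{\sqrt n}. \tag{4}$$
*Here $P$ ranges over all laws on $\mathcal X$ and $\tilde\theta$ over all $\Theta$-valued estimators.*

Since (3) is uniform in the base curve, it also covers submanifolds anchored at an estimated mean.

**Corollary 1.** *Assume (A1) and (B1). Let $\mu$ be a curve in $S$ and $\hat\mu$ any estimator with values in $S$. Let $F^*_\mu$ be the minimum of $F$ subject to $\nu=\mu$, and let $\hat\theta_{\hat\mu}$ minimize $\hat F$ subject to $\nu=\hat\mu$. Then*
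$$|F(\hat\theta_{\hat\mu})-F^*_\mu|\le C\int_{\mathcal T}d_{\mathcal M}(\hat\mu(t),\mu(t))\,dt+O_p(n^{-1/2}).$$

For Fréchet means, the integral is $O_p(n^{-1/2})$ under the conditions of Corollary 1 of Dai and Müller (2018). Their benchmark, with the bounds $r$ and $b$, therefore attains the optimal residual variance at the root-$n$ rate.

**Theorem 2.** *Under (A1) and (B1), the process $\sqrt n\{\hat U_k(\theta)-U_k(\theta)\}$ converges weakly in $\ell^\infty(\{0,\dots,K\}\times\Theta)$ to a tight centered Gaussian process with covariance $\operatorname{cov}\{f_{\theta,k}(X),f_{\theta',k'}(X)\}$.*

**Corollary 2.** *Assume (A1) and (B1), and suppose that all minimizers $\theta$ of $F$ have the same loss $f_\theta=f^*$, $P$-almost surely. Then $F(\hat\theta)-F^*=o_p(n^{-1/2})$ and*
$$\sqrt n\{\hat F(\hat\theta)-F^*\}\xrightarrow{L}N\big(0,\operatorname{var}f^*(X)\big).$$

To estimate the components we need an identifiability condition. Let $\mathcal O$ be the group of orthogonal $K\times K$ matrices that preserve every $A_k$ with $w_k>0$. It acts on $(\psi_1,\dots,\psi_K)$ without changing $f_\theta$. If all weights are positive, it consists of the sign changes. Put $d_\Theta(\theta,\theta')=\min_{O\in\mathcal O}\|\theta O-\theta'\|_{L^2}$.

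**(A2)** The manifold, its metric and its embedding are real analytic.

**(B2)** There are $\theta^*\in\Theta$ and $c_0>0$ such that $F(\theta)-F(\theta^*)\ge c_0\,d_\Theta(\theta,\theta^*)^2$ for all $\theta\in\Theta$.

Condition (A2) holds for spheres, rotation groups, Grassmannians, hyperbolic spaces, and positive definite matrices with the affine-invariant metric. Condition (B2) plays the role of an eigengap. Indeed, in Euclidean space with inactive bounds $r$ and $b$,
$$F(\theta)-F^*\ge w_0\|\nu-EX\|_{L^2}^2+\tfrac12\sum_{k\ge1}w_k(\lambda_k-\lambda_{k+1})\|\Pi_k-\Pi_k^*\|_{HS}^2,$$
where $\lambda_k$ are the covariance eigenvalues, and $\Pi_k$ and $\Pi^*_k$ project onto the first $k$ basis functions and eigenfunctions.

**Theorem 3.** *Under (A1), (A2), (B1) and (B2),*
$$d_\Theta(\hat\theta,\theta^*)=O_p(n^{-1/2}),\qquad F(\hat\theta)-F^*=O_p(n^{-1}).$$

In this theorem the trajectories may cross cut loci, and their projections onto the submanifolds need not be unique.

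The following inequality underlies Theorems 1–3. Let $\pi$ be a probability measure, write $\langle g,u\rangle=\int gu\,d\pi$, and let $\gamma_1,\dots,\gamma_n$ be independent standard Gaussian variables.

**Theorem 4.** *Let $1<p\le2<q<\infty$ with $1/p+1/q<1$, and let $D\ge1$. For each $i\le n$, let $(g_{ia})_a$ be a family in the unit ball of $L^q(\pi)$ that can be covered by at most $\eta^{-D}$ sets of diameter at most $\eta$, for every $0<\eta\le1/2$. Let $(c_{ia})_a$ be any bounded family of real numbers. Then*
$$E\sup_{\|u\|_p\le1}\sum_{i=1}^n\gamma_i\inf_a\{c_{ia}+\langle g_{ia},u\rangle\}\le C(p,q,D)\sqrt n. \tag{5}$$

**Remark 1.** The covering condition is imposed on each $i$ separately. No relation between the $n$ families is required, and there is no entropy condition on $u$. The order $\sqrt n$ is the same as for linear functionals.

**Remark 2.** The results concern global minimizers, and we make no claim about the cost of computing them. By (3), minimizing $\hat F$ to within $O(n^{-1/2})$ suffices for the rate in (4). The dependence of the constants on $K$ has not been optimized.

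## 4 Longitudinal compositional data analysis

Let $Y(t)$ be a continuous process of proportions in $J\ge2$ categories. Dai and Müller (2018) analyze its coordinatewise square root $X(t)$, which lies on the unit sphere in $\mathbb R^J$. Taking $S$ to be this sphere, (A1), (A2) and (B1) hold automatically.

One may also measure the error on the original scale. If $e=\exp_y\sum_la_lv_l$, the fitted composition is $(e_1^2,\dots,e_J^2)$, and the total variation loss is $\ell=\frac12\sum_j|y_j'^2-e_j^2|$.

**Corollary 3.** *Proposition 2 and Theorems 1 and 2 hold for all continuous compositional processes, and Theorem 3 holds under (B2). Except possibly for the lower bound in (4), these statements remain true when the loss in (1) is replaced by total variation.*

## Appendix: Proofs

The letter $C$ denotes constants that may change from line to line. We abbreviate van der Vaart and Wellner (1996) as VW. The function $\ell$ is bounded and Lipschitz on $S\times A\times Z$, since the exponential map is smooth and these sets are compact. Theorem 4 is proved last, independently of the other results.

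### Proof of Proposition 1

Fix a point $o$ of the sphere, and let $e(\varphi)$ be the unit tangent vector at $o$ with angle $\varphi$. For small $\eta>0$, take a smooth $\chi:\mathcal T\to[0,\pi-\eta]$ that vanishes on $[0,\eta]$ and equals $\pi-\eta$ on $[2\eta,1]$. Take smooth orthonormal $T_o\mathcal M$-valued functions $\phi_1,\dots,\phi_{K'}$ supported in $[0,\eta]$. Let $X=\exp_oV$, where

- with probability $1-\alpha$, $V=s\sum_k\sigma_k\phi_k$ for independent random signs $\sigma_k$;
- with probability $\alpha$, $V(t)=\chi(t)e(2\pi Nt+\Phi)$, for independent $N$ and $\Phi$ that are uniform on $\{1,\dots,N_0\}$ and $[0,2\pi]$.

For each type, the Fréchet function $y\mapsto Ed_{\mathcal M}(X(t),y)^2$ is smooth near $o$, uniformly in $t$, and has zero gradient at $o$ by symmetry. Its increment from $o$ to any $y$ is at least $d_{\mathcal M}(y,o)^2/2$ for the first type when $s$ is small. For the second type the increment is at least $-C_\eta d_{\mathcal M}(y,o)^2$. Choose $\alpha$ small, and then $s$ small with $K's^2\le\alpha\eta$. Then $\mu\equiv o$ is the unique Fréchet mean and is nondegenerate.

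The covariance operator of $V$ is the direct sum of $(1-\alpha)s^2$ times the projection onto $\operatorname{span}(\phi_k)$ and an operator of norm at most $\pi^2/N_0$. For large $N_0$, the first $K'$ eigenfunctions therefore vanish outside $[0,\eta]$. Their residual variance is at least $\alpha(1-2\eta)(\pi-\eta)^2$, and the total variance lies between this number and $\alpha(\pi^2+\eta)$.

In contrast, $\psi_1\equiv e(0)$, with score $0$ for the first type and $\pi$ for the second, leaves at most $\alpha(\eta+\eta^2+2\eta\pi^2)$. Both claims follow for small $\eta$. ∎

### Proof of Proposition 2

We use relaxation and purification, in the tradition of Dvoretzky et al. (1951). Let $\mathcal Y$ be the set of probability measures $\kappa$ on $\mathcal T\times Z$ whose first marginal is Lebesgue measure and which satisfy $\int\langle v_k,v_l\rangle\,d\kappa=\delta_{kl}$. This set is convex, weakly compact and metrizable. It contains $\Theta$, identified with the measures whose conditional laws $\kappa_t$ are point masses.

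Define $f_\kappa$ and $F(\kappa)$ by integrating against $\kappa$ in (1). Both are concave in $\kappa$. Both are continuous, by equicontinuity in $a$ and dominated convergence. By Bauer's minimum principle, $F$ attains its minimum over $\mathcal Y$ at an extreme point.

Every extreme point lies in $\Theta$. Otherwise there is a Borel set $B\subset Z$ such that $\mathcal T_0=\{t:0<\kappa_t(B)<1\}$ has positive measure. For $|\varphi|\le1$ supported on $\mathcal T_0$, put
$$d\kappa^\pm=\big[1\pm\varphi(t)\{1_B(z)-\kappa_t(B)\}\big]\,d\kappa .$$
The condition $\kappa^\pm\in\mathcal Y$ imposes finitely many homogeneous linear equations on $\varphi$. They have a nonzero solution, contradicting extremality.

A prescribed base curve $\mu$ adds one more linear constraint, $\int d_{\mathcal M}(y,\mu(t))\,d\kappa=0$, which is weakly closed by Lusin's theorem. For $\hat F$, take $P$ to be the empirical law. ∎

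### A linear representation of the loss

**Lemma 1.** *There are a probability measure $\pi$ and $p\in(1,2)$ with the following property. For all $\theta^*\in\Theta$ and $\delta>0$ there are functions $g_{x,a}$ and $u_\theta$ such that, whenever $\|\theta-\theta^*\|_{L^2}\le\delta$,*
$$\int\ell(x(t),a,\theta(t))\,dt=\int\ell(x(t),a,\theta^*(t))\,dt+\delta\langle g_{x,a},u_\theta\rangle, \tag{6}$$
$$\|u_\theta\|_p\le C,\qquad\|g_{x,a}\|_\infty\le C,\qquad\|g_{x,a}-g_{x',a'}\|_\infty\le C\Big(\frac{|a-a'|+d_{\mathcal X}(x,x')}{\delta}\Big)^{1/2}. \tag{7}$$
*Under (A2), for each $q<\infty$ the family $\{g_{x,a}:a\in A\}$ has $L^q(\pi)$ covering numbers at most $(C/\eta)^C$ at radii $\eta\le1$, uniformly in $x$, $\theta^*$ and $\delta$.*

*Proof.* Extend $\ell$ to a Lipschitz function on $S\times A\times\mathbb R^m$ by the formula $\min_{z'\in Z}\{\ell(y',a,z')+C|z-z'|\}$. Let $\zeta\mapsto[\zeta]_l$ be a Borel nearest-point map onto a $2^{-l}$-net of the unit ball of $\mathbb R^m$ with at most $C2^{ml}$ points, where $[\zeta]_0=0$. For $l\ge1$ let $E_l$ be the set of all pairs $([\zeta]_l,[\zeta]_{l-1})$. Then $|E_l|\le C2^{2ml}$, and the members of a pair are at most $3\cdot2^{-l}$ apart.

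The measure $\pi$ lives on tuples $(t,k,l,\zeta,\zeta')$ with integers $k\ge0$, $l\ge1$ and $(\zeta,\zeta')\in E_l$. It is Lebesgue measure in $t$ times the mass $c_12^{-k-l/2}/|E_l|$, where $c_1$ normalizes. Put
$$g_{x,a}=\frac{2^{l/2}}{2^k\delta}\big\{\ell(x(t),a,\theta^*(t)+2^k\delta\zeta)-\ell(x(t),a,\theta^*(t)+2^k\delta\zeta')\big\}.$$
The bounds on $g$ in (7) follow from the Lipschitz property and the inequality $2^{l/2}\min(2^{-l},s)\le\sqrt s$.

Let $k(t)$ be the least $k\ge0$ with $|\theta(t)-\theta^*(t)|\le2^k\delta$, and write $\theta(t)=\theta^*(t)+2^{k(t)}\delta\zeta(t)$. Let $u_\theta$ equal $2^{2k}|E_l|/c_1$ when $k=k(t)$ and $(\zeta,\zeta')=([\zeta(t)]_l,[\zeta(t)]_{l-1})$, and zero otherwise. Then (6) is a telescoping sum over $l$. By Chebyshev's inequality, $\{t:k(t)=k\}$ has measure at most $4^{1-k}$. For $p=1+1/(8m)$ we obtain
$$\|u_\theta\|_p^p\le C\sum_k4^{-k}2^{k(2p-1)}\sum_l2^{-l/2}|E_l|^{p-1}\le C .$$

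Under (A2), the extended $\ell$ is definable in the o-minimal structure $\mathbb R_{\rm an}$ of globally subanalytic sets. Indeed, the exponential map is analytic, only its restrictions to compact sets are involved, and $d_{\mathcal M}(y,y')=\min\{|v|:\exp_yv=y'\}$. Every definable family of sets in this structure has finite VC dimension (van den Dries 1986; Laskowski 1992). Hence the functions
$$(y',z,z',s)\mapsto s\{\ell(y',a,z)-\ell(y',a,z')\},\qquad a\in A,$$
form a VC-subgraph class. The $g_{x,a}$ are their compositions with a map that does not depend on $a$. A bounded VC-subgraph class has polynomial $L^q$ covering numbers, uniformly over probability measures (VW, Theorem 2.6.7). ∎

Let $\delta_0=\operatorname{diam}Z$. For $\delta=\delta_0$, the covering condition of Theorem 4 follows from (7), after rescaling by constants. Thus, for any $x_1,\dots,x_n\in\mathcal X$,
$$E\sup_{\|\theta-\theta^*\|_{L^2}\le\delta}\sum_i\gamma_if_{\theta,k}(x_i)\le C\delta\sqrt n \tag{8}$$
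holds for $\delta=\delta_0$, where the supremum is over all of $\Theta$. Under (A2) it holds for all $\delta>0$. In the same cases, Gaussian symmetrization gives
$$E\sup_{\|\theta-\theta^*\|_{L^2}\le\delta}\big|(\hat U_k-U_k)(\theta)-(\hat U_k-U_k)(\theta^*)\big|\le C\delta/\sqrt n . \tag{9}$$

### Proof of Theorem 1

Inequality (3) follows from (9) with $\delta=\delta_0$ and the boundedness of $f_{\theta^*,k}$. It implies the upper bound in (4).

For the lower bound we show that mixtures of submanifolds can outperform every single submanifold. That nonconvexity forces slow rates is an idea of Lee et al. (1998).

Let $o$ be the center of $S$ and $e\in T_o\mathcal M$ a unit vector. For small $s_1>0$ there is a smooth 1-Lipschitz function $\varphi:\mathcal M\to\mathbb R$ with $\varphi(\exp_o(se))=s$ for $|s|\le s_1$. It is obtained by smoothly truncating $d_{\mathcal M}(\cdot,\exp_o(-2s_1e))-2s_1$.

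Let $e_1,e_2,\dots$ be the trigonometric basis of $L^2(\mathcal T)$, and put $\rho=\min(r,s_1/\sqrt2)/\sqrt N$. Let $\Sigma$ be the sphere of radius $\rho$ in $\operatorname{span}(e_1,\dots,e_N)$. For $v\in\Sigma$ we have $\|v\|_\infty\le s_1$, and we set $x_v(t)=\exp_o(v(t)e)$.

Let $\theta^j$ have $\nu\equiv o$ and $\psi_k=e_{j+k-1}e$. Then $f_{\theta^j,0}(x_v)\le\rho^2$, and $f_{\theta^j,k}(x_v)\le\rho^2-\langle v,e_j\rangle^2$ for $k\ge1$. Hence
$$\frac1N\sum_{j=1}^Nf_{\theta^j}(x_v)\le\rho^2\Big(1-\frac{1-w_0}N\Big)\quad\text{for all }v\in\Sigma. \tag{10}$$

Now take any $\theta\in\Theta$. The functions $y_a(t)=\varphi(\exp_{\nu(t)}\sum_ka_k\psi_k(t))$ have $a$-derivatives of every order bounded uniformly in $\theta$ and $t$. Split $A$ into pieces of diameter at most $CN^{-1/K}$ and use Taylor polynomials of degree $2K-1$. For a suitable $C$ and large $N$, all $y_a$ then lie within $O(N^{-2})$ of one subspace of $L^2(\mathcal T)$ of dimension less than $N$. Some $v\in\Sigma$ is orthogonal to this subspace, and for this $v$,
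$$f_\theta(x_v)\ge\min_{a\in A}\|v-y_a\|_{L^2}^2\ge\rho^2(1-CN^{-3/2}). \tag{11}$$

Fix $N$ so large that the bound in (11) exceeds that in (10). Let $x_1,\dots,x_L$ correspond to a sufficiently fine finite net of $\Sigma$, and let $\mathcal L\subset\mathbb R^L$ be the closure of $\{(f_\theta(x_s))_{s\le L}:\theta\in\Theta\}$. Then
$$\min_{z\in\operatorname{conv}\mathcal L}\max_sz_s<\min_{z\in\mathcal L}\max_sz_s .$$
For large $\beta$, the minimizer $z$ of $\sum_s\exp(\beta z_s)$ over $\operatorname{conv}\mathcal L$ is therefore not in $\mathcal L$. It also minimizes the linear function $z'\mapsto\sum_sP_sz'_s$ over $\operatorname{conv}\mathcal L$, where $P$ is the law on $\{x_s\}$ with $P_s\propto\exp(\beta z_s)$. So this linear function has two distinct minimizers $z',z''\in\mathcal L$.

For small $\tau>0$, $P_s^\pm=P_s\{1\pm\tau(z_s'-z_s'')\}$ are probability laws. Evaluating them at $z''$ and $z'$, respectively, gives
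$$F^*_{P^+}+F^*_{P^-}\le2F_P^*-\tau\sum_sP_s(z'_s-z''_s)^2 .$$
On the other hand, $F_{P^+}(\theta)+F_{P^-}(\theta)=2F_P(\theta)\ge2F_P^*$. Thus the two excess risks of any $\theta$ sum to at least a constant times $\tau$. If $\tau$ is a small multiple of $n^{-1/2}$, the $n$-fold products of $P^+$ and $P^-$ are within total variation distance $1/2$, by Pinsker's inequality. The lower bound follows. ∎

### Proof of Corollary 1

Transport the $\psi_k(t)$ in parallel along measurably chosen minimizing geodesics between $\mu(t)$ and $\hat\mu(t)$. This preserves the constraints defining $\Theta$ and moves $\theta(t)$ by at most $Cd_{\mathcal M}(\hat\mu(t),\mu(t))$. Hence $|F^*_{\hat\mu}-F^*_\mu|\le C\int d_{\mathcal M}(\hat\mu,\mu)\,dt$. Also $0\le F(\hat\theta_{\hat\mu})-F^*_{\hat\mu}\le2\sup_\Theta|\hat F-F|$, and (3) applies. ∎

### Proof of Theorem 2

It suffices to prove asymptotic tightness for each $k$. We use Lemma 1 with $\delta=\delta_0$.

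Fix $\eta\in(0,1)$ and a compact $\mathcal K\subset\mathcal X$ with $P(\mathcal K)\ge1-\eta$. Round $x\in\mathcal K$ and $a\in A$ to points $\bar x,\bar a$ of minimal $\eta^2$-nets. List the functions $g_{\bar x,\bar a}$ as $g^1,\dots,g^N$, and let $s(x,a)$ be the index of $g_{\bar x,\bar a}$. By (7), $\|g_{x,a}-g^{s(x,a)}\|_\infty\le C\eta$.

Partition $\Theta$ into finitely many cells, say $N_0$, on which every $\langle g^s,u_\theta\rangle$ varies by at most $\eta/N$. In a cell with reference point $\theta_0$, and with $s=s(x,a)$,
$$\langle g_{x,a},u_\theta\rangle=\langle g^s,u_{\theta_0}\rangle+\big\{\langle g_{x,a}-g^s,u_\theta\rangle+\langle g^s,u_\theta-u_{\theta_0}\rangle\big\}.$$
The first term is an offset, as allowed in Theorem 4. To treat the others, halve $\pi$ and adjoin $N$ atoms of mass $1/(2N)$. Extend $g_{x,a}-g^s$ to a function $\tilde g_{x,a}$ equal to $\eta$ on atom $s$ and zero on the other atoms. Extend $u_\theta$ to a function $\tilde u_\theta$ equal to $(N/\eta)\langle g^{s'},u_\theta-u_{\theta_0}\rangle\in[-1,1]$ on each atom $s'$. The expression in braces is then $2\langle\tilde g_{x,a},\tilde u_\theta\rangle$.

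For fixed $x$, the family $\{\tilde g_{x,a}/\sqrt\eta\}_a$ has supremum norm diameter at most $C\sqrt\eta$. At any resolution $\eta'\le C\sqrt\eta$, its covering number is at most $C\eta^{-2K}(\eta'\sqrt\eta)^{-2K}\le(C/\eta')^{8K}$. So Theorem 4 applies to it with constants independent of $\eta$. Use this for the $X_i\in\mathcal K$ and (8) for the other $X_i$. With probability tending to one, every cell then satisfies
$$E_\gamma\sup_{\theta\in\text{cell}}n^{-1/2}\sum_i\gamma_if_{\theta,k}(X_i)\le C\sqrt\eta. \tag{12}$$

By (8) and Sudakov's inequality, the empirical $L^2$ covering numbers of $\{f_{\theta,k}\}$ are bounded at each radius, uniformly over samples. Hence this class is totally bounded in $L^2(P)$, and its squared differences form a Glivenko–Cantelli class (VW, Theorem 2.4.3). Split each cell into finitely many subcells of $L^2(P)$ diameter at most $\sigma$. With probability tending to one, all their empirical diameters are at most $2\sigma$.

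For each cell, consider the supremum of $n^{-1/2}\sum_i\gamma_i(f_{\theta,k}-f_{\theta',k})(X_i)$ over pairs lying in a common subcell. It is $2\sigma$-Lipschitz in $\gamma$, and its conditional mean is at most $C\sqrt\eta$ by (12). By Gaussian concentration, the maximum over the $N_0$ cells has conditional mean at most $C\sqrt\eta+2\sigma\sqrt{2\log N_0}$. This is at most $C\sqrt\eta$ for small $\sigma$. On the exceptional events, (8) bounds the conditional mean by $C$.

By symmetrization, the expected largest oscillation of $\sqrt n(\hat U_k-U_k)$ within a subcell has limit superior at most $C\sqrt\eta$. This is the finite partition criterion for asymptotic tightness (VW, Theorem 1.5.6). The finite-dimensional central limit theorem completes the proof. ∎

### Proof of Corollary 2

We first show that $F(\theta_j)\to F^*$ implies $f_{\theta_j}\to f^*$ in $L^2(P)$. Every subsequence has a limit point $\kappa\in\mathcal Y$, and $F(\kappa)=F^*$. By Choquet's theorem, $\kappa$ is the barycenter of a probability measure $\Lambda$ on the extreme points, which lie in $\Theta$. Concavity gives $f_\kappa\ge\int f_\theta\,d\Lambda(\theta)$. Integrating against $P$ shows that $\Lambda$ is carried by minimizers and that $f_\kappa=f^*$ almost surely. The claim follows by dominated convergence.

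Theorems 1 and 2 now give $(\hat F-F)(\hat\theta)-(\hat F-F)(\theta^*)=o_p(n^{-1/2})$ for a minimizer $\theta^*$. Both assertions follow, since $\hat F(\hat\theta)\le\hat F(\theta^*)$ and $F(\hat\theta)\ge F(\theta^*)$. ∎

### Proof of Theorem 3

After applying an element of $\mathcal O$, we may assume $d_\Theta(\hat\theta,\theta^*)=\|\hat\theta-\theta^*\|_{L^2}$. By (B2),
$$c_0\|\hat\theta-\theta^*\|_{L^2}^2\le F(\hat\theta)-F^*\le\big|(\hat F-F)(\hat\theta)-(\hat F-F)(\theta^*)\big|. \tag{13}$$
By (9) and Markov's inequality, the event $2^{j-1}<\sqrt n\|\hat\theta-\theta^*\|_{L^2}\le2^j$ has probability at most $C2^{-j}$. Summing over large $j$ proves the first claim. The second follows from (13) and (9) with $\delta$ of order $n^{-1/2}$. ∎

### Proof of Corollary 3

The first statement is a special case of the cited results. Apart from the lower bound, their proofs use only that $\ell$ is Lipschitz and, for Theorem 3, definable in $\mathbb R_{\rm an}$ and compatible with the action of $\mathcal O$. The total variation loss has these properties. ∎

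### Proof of Theorem 4

We describe the maximizing $u$ with increasing precision and keep account of the information spent. Lemma 3 predicts all the functionals $\langle g_{ia},u\rangle$ well enough to identify nearly optimal indices $a$. A random priority rule selects one such index for each $i$ and rarely changes it. Lemma 2 then predicts the few selected functionals with errors that are summable over all scales.

Chaining with mutual information appears in Asadi et al. (2018). Lemma 2 extends Zadik's (2026) comparison of least squares and Bayes risks to penalized least squares with a growing design. The corrections in Lemma 3 use a perceptron-type mistake bound (Grove et al. 2001). Reusing randomness to avoid changes of decision is familiar from online learning (Kalai and Vempala 2005).

**Conventions.** Constants now depend only on $p$, $q$ and $D$. Put $p'=q/(q-1)<p$ and $R(v)=\|v\|_{p'}^2/\{2(p'-1)\}$. The function $R$ is 1-strongly convex for $\|\cdot\|_{p'}$ (Ball et al. 1994). So if $v^\circ$ minimizes $\lambda R+\varphi$, with $\varphi$ convex, then
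$$(\lambda R+\varphi)(v)\ge(\lambda R+\varphi)(v^\circ)+\tfrac\lambda2\|v-v^\circ\|_{p'}^2. \tag{14}$$
Gaussian moments and Minkowski's inequality give $E\|\sum_k\gamma_kg_k\|_q^2\le C\sum_k\|g_k\|_q^2$.

Let $u$ be a random function with finitely many values. A *scheme* is a sequence of messages, sent in rounds $j=0,\dots,J$. Each message is generated from $u$, the earlier messages and fresh independent randomness. Its *cost* is its conditional mutual information with $u$, given the earlier messages. For scales $\epsilon_j=\epsilon_04^{-j}$, the *weighted cost* of the scheme is $\sum_j\epsilon_j^2\times(\text{cost of round }j)$. A *prediction* in round $j$ is a function of the messages up to that round.

We use three facts, which remain valid when schemes are interleaved.

- Publishing independent randomness costs nothing.
- A discrete message costs at most its expected length in a prefix code.
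- A message $Y$ generated from $u$, fresh noise and a function $L$ of the earlier messages costs at most $I(u;Y\mid L)$.

For a finite list $L=(g_k)$ in $L^q$, write $Lv=(\langle g_k,v\rangle)_k$ and $|L|^2=\sum_k\|g_k\|_q^2$.

**Lemma 2.** *Let $\|u\|_{p'}\le1$. Let $L_0\subset\dots\subset L_J$ be random sublists of a fixed finite list, with $E|L_J|^2\le W$. Suppose $L_j$ is determined by the messages of another scheme up to round $j$. At additional weighted cost at most $C$, one obtains predictions $y_j$ with*
$$\sum_j\epsilon_j^{-2}E|y_j-L_ju|^2\le CW .$$

*Proof.* Put $\lambda=\sqrt W$. For fixed $u$ and $L$, and a fresh standard Gaussian vector $\zeta$, define
$$\Phi(s,L)=E_\zeta\max_{v\in L^{p'}}\Big\{\zeta\cdot L(v-u)-\frac s2|L(v-u)|^2-\lambda R(v)\Big\}.$$
Then $\Phi(s,\emptyset)=0$, and taking $v=u$ gives $\Phi(s,L)\ge-C\lambda$.

Append a list $L'=(g'_k)$, with independent noise $\zeta'$, and drop its quadratic penalty. If $v^\circ$ is the old maximizer, (14) shows that the maximum increases by at most $\zeta'\cdot L'(v^\circ-u)+\|\sum_k\zeta_k'g_k'\|_q^2/(2\lambda)$. The first term has mean zero, so
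$$\Phi(s,L\cup L')\le\Phi(s,L)+C|L'|^2/\lambda. \tag{15}$$

Let $m_j(s)$ be the minimum mean squared error for estimating $L_ju$ from $(L_j,\,sL_ju+\zeta)$. The maximizer in $\Phi(s,L_j)$ is a function of this pair. Inserting it into $\Phi(s',L_j)$ and averaging over $(u,L_j)$ gives, for $s'<s$,
$$E\Phi(s',L_j)-E\Phi(s,L_j)\ge\tfrac12(s-s')\,m_j(s).$$
Let $s_j=16^js_0$ for $j\ge-1$, and $L_{-1}=\emptyset$. Sum the last inequality with $(s',s)=(s_{j-1},s_j)$, and use (15) to telescope. For every $s_0>0$ this yields
$$\sum_js_jm_j(s_j)\le C\lambda+CW/\lambda\le C\sqrt W. \tag{16}$$

Now take $s_j=1/(\epsilon_j^2\sqrt W)$, send $Y_j=s_jL_ju+\zeta_j$, and let $y_j=E(L_ju\mid L_j,Y_j)$. The error bound is (16). The I-MMSE identity (Guo et al. 2005) states that $I(u;Y_j\mid L_j)=\int_0^{s_j}s\,m_j(s)\,ds$. The weighted cost is therefore at most
$$W^{-1/2}\int_0^1\sum_jts_j\,m_j(ts_j)\,dt\le C,$$
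by (16) with $ts_0$ in place of $s_0$. ∎

**Lemma 3.** *Let $\|u\|_p\le1$, let $g_1,\dots,g_N$ lie in the unit ball of $L^q$, and let $0<\delta\le1/2$. There is a scheme of weighted cost at most $C\log(1/\delta)$ whose predictions $y_{kj}$ satisfy*
$$\sum_{k,j}E\Big(\frac{|y_{kj}-\langle g_k,u\rangle|}{\epsilon_j}-1\Big)_+^2\le C\delta N .$$

*Proof. Step 1: truncation.* Write $u=u'+u''$ with $u'=u1\{|u|\le B\}$. Since $\|u''\|_{p'}^{p'}\le B^{p'-p}$, a choice $B=\delta^{-C}$ gives $\|u''\|_{p'}\le\sqrt\delta$. Apply Lemma 2 to $u''/\sqrt\delta$ and the constant list $(g_k)$. At weighted cost $C$, this predicts the $\langle g_k,u''\rangle$ with $\sum_{k,j}\epsilon_j^{-2}E(\text{error})^2\le C\delta N$.

*Step 2: preliminary intervals.* Let $(\sigma_l^2,e_l)$ be the eigenpairs of $N^{-1}\sum_kg_k\otimes g_k$ on $L^2(\pi)$. Put $v_l^2=E\langle u',e_l\rangle^2$ and $\alpha_l=\sigma_lv_l$. Then $\sum_l\alpha_l\le B$ by Cauchy–Schwarz. Discard the indices with $\alpha_l=0$, and set $x_{kl}=\langle g_k,e_l\rangle/\sigma_l$ and $\xi_l=\langle u',e_l\rangle/v_l$. We have
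$$\langle g_k,u'\rangle=\sum_l\alpha_lx_{kl}\xi_l,\qquad E\xi_l^2=1,\qquad\sum_kx_{kl}x_{kl'}=N1\{l=l'\}.$$

Let $z_{lj}=\alpha_l/(B\epsilon_j^2)$, a geometric sequence in $j$ with ratio 16. In round $j$, for each $l$ with $z_{lj}\ge\delta/B^2$, send $\xi_l$ plus independent Gaussian noise of variance $z_{lj}^{-3/2}$. The weighted cost is at most
$$\sum_l\frac{\alpha_l}B\sum_j\frac{\log(1+z_{lj}^{3/2})}{2z_{lj}}\le C .$$

Predict $\langle g_k,u'\rangle$ by substituting the noisy values for the $\xi_l$ that were sent, and zero for the others. The omitted terms contribute
$$N\sum_l\alpha_lB\sum_{j:z_{lj}<\delta/B^2}z_{lj}\le2\delta N$$
to $\sum_{k,j}\epsilon_j^{-2}E(\text{error})^2$. The noise contributes a centered Gaussian error with a deterministic variance $\epsilon_j^2\rho_{kj}^2$, where
$$\sum_{k,j}\rho_{kj}^2=N\sum_l\alpha_lB\sum_{j:z_{lj}\ge\delta/B^2}z_{lj}^{-1/2}\le2NB^3\delta^{-1/2}\le N\delta^{-C_1}$$
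for a constant $C_1$.

Put $H^2=\delta^{-C_1-1}$ and $\omega_{kj}=H\rho_{kj}$. A standard Gaussian $\zeta$ satisfies $E(|\zeta|-H)_+^2\le3/H^2$. Adding the predictions of Steps 1 and 2 therefore gives $y'_{kj}$ with
$$\sum_{k,j}E\Big(\frac{|y_{kj}'-\langle g_k,u\rangle|}{\epsilon_j}-\omega_{kj}\Big)_+^2\le C\delta N,\qquad\sum_{k,j}\omega_{kj}^2\le N\delta^{-2C_1-1}. \tag{17}$$

*Step 3: corrections.* Let $\beta=\delta^{2C_1+2}$. Across all rounds we maintain a closed convex set $\mathcal C\ni u$, initially $L^{p'}$, together with its $R$-minimizer $v$. In round $j$, call $k$ *wrong* if $|\langle g_k,u-v\rangle|>\epsilon_j$. As long as the wrong indices carry more than a fraction $\beta$ of $\sum_k\omega_{kj}^2$, make the following correction.

1. Take a fresh public sequence of independent indices, drawn with probabilities proportional to $\omega_{kj}^2$.
2. Send the position of its first wrong index $k$, and the sign $\varsigma$ of $\langle g_k,u-v\rangle$.
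3. Intersect $\mathcal C$ with $\{v':\varsigma\langle g_k,v'-v\rangle\ge\epsilon_j\}$, and update $v$.

By (14), a correction raises $R(v)$ by at least $\epsilon_j^2/2$. Since $0\le R(v)\le R(u)\le C$,
$$\sum_j\epsilon_j^2\,\#\{\text{corrections in round }j\}\le C .$$
Given $u$ and the past, each position has mean at most $1/\beta$, so a correction has expected code length at most $C\log(1/\delta)$. One more bit ends each round. Rounds with $\epsilon_j\ge1$ need no message, because $v=0$ and no index is wrong. The weighted cost is thus at most $C\log(1/\delta)$.

At the end of round $j$, let $y_{kj}$ be the projection of $\langle g_k,v\rangle$ onto the interval with endpoints $y'_{kj}\pm\epsilon_j\omega_{kj}$. Comparing it with the projection of $\langle g_k,u\rangle$ gives
$$\Big(\frac{|y_{kj}-\langle g_k,u\rangle|}{\epsilon_j}-1\Big)_+\le2\omega_{kj}1\{k\text{ wrong}\}+\Big(\frac{|y'_{kj}-\langle g_k,u\rangle|}{\epsilon_j}-\omega_{kj}\Big)_+ .$$
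The squares of the first terms sum to at most $4\beta\sum_{k,j}\omega_{kj}^2\le4\delta N$. The second terms are controlled by (17). ∎

We now prove (5). Write $h_i(u)$ for the infimum in (5), and $h=(h_1,\dots,h_n)$. As usual, the expected supremum is the supremum of the expected maxima over finite sets of $u$, so we fix such a set. By approximation, we may assume that each family $(g_{ia})_a$ is finite with distinct members. Let $u=u(\gamma)$ maximize $\gamma\cdot h(u)$. Take $\epsilon_j=4^{-j}$ for $0\le j\le J$.

**Step 1: trees.** Put $\tau_1=1$ and $\tau_l=2^{-2^{l-2}}$ for $l\ge2$, so that $\sum_{k\ge l}\tau_k\le2\tau_l$. Intersecting the given covers yields nested partitions of the $i$th family. At level $l\ge1$ there are at most $N_l=2^{D2^{l+1}}$ cells, each of diameter at most $\tau_{l+1}^2$. We stop at a level where all cells are singletons.

Choose a member $g_Q$ of each cell $Q$, but set $g_Q=0$ for the root at level 0. If $Q$ has level $l$ and parent $Q^-$, then $\Delta_Q=g_Q-g_{Q^-}$ satisfies $\|\Delta_Q\|_q\le\tau_l^2$.

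For each $l$, apply Lemma 3 to the at most $nN_l$ functions $\Delta_Q/\tau_l^2$, with $\delta=1/N_l$ and scales $\epsilon_j/\tau_l$. Measured with the scales $\epsilon_j$, the total weighted cost is at most $C\sum_l\tau_l^2\log N_l\le C$. In round $j$, all $\langle\Delta_Q,u\rangle$ at level $l$ of tree $i$ are predicted to within $\tau_l\epsilon_j(1+e_{ilj})$, where $e_{ilj}\ge0$ and $\sum_{i,j}Ee_{ilj}^2\le Cn$. Put $\bar e_{ilj}=\sum_{k\ge l}\tau_ke_{ikj}/(2\tau_l)$. By convexity,
$$\sum_{i,j}E\bar e_{ilj}^2\le Cn\quad\text{for every }l. \tag{18}$$

**Step 2: candidates.** For a cell $Q$ at level $l$ of tree $i$, define
$$V_Q=\min_{a\in Q}\{c_{ia}+\langle g_{ia},u\rangle\},\qquad\operatorname{gap}(Q)=V_Q-V_{Q^-}\ge0 .$$
The quantity $V_Q-\langle g_{Q^-},u\rangle$ depends on $u$ only through increments at levels $k\ge l$. Substituting their predictions gives an estimate $\hat V_{Qj}$ with error at most $\eta_{lj}(1+\bar e_{ilj})/2$, where $\eta_{lj}=4\tau_l\epsilon_j$.

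Call $Q$ a *candidate* in round $j$ if $\hat V_{Qj}$ is within $4\eta_{lj}$ of the smallest estimate among the children of $Q^-$. Every candidate satisfies
$$\operatorname{gap}(Q)\le\eta_{lj}(5+\bar e_{ilj}). \tag{19}$$
Call round $j$ *good* for $(i,l)$ if $\bar e_{ilj}\le1$. In a good round, all cells with gap at most $2\eta_{lj}$ are candidates, and all candidates have gap at most $6\eta_{lj}$. Since $6\eta_{l,j+1}\le2\eta_{lj}$, the candidate sets of a fixed parent decrease along the good rounds.

**Step 3: selection.** For each $(i,l)$, publish in advance a uniformly random ordering of the cells at level $l$. These orderings are independent of each other, of $u$ and of the messages in Step 1. In round $j$, descend tree $i$ from the root, always choosing the first candidate child. Let $Q_{ilj}$ be the selected cell at level $l$, and $a_{ij}$ the selected leaf. Let $n_{il}$ be the number of maximal runs of rounds on which $Q_{ilj}$ is constant.

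Condition on $u$, the messages in Step 1 and the orderings at levels smaller than $l$. Consider a run of the parent. When a candidate set shrinks from $\mathcal A$ to $\mathcal A'$, its first element changes with probability
$$1-|\mathcal A'|/|\mathcal A|\le\log(|\mathcal A|/|\mathcal A'|).$$
The good rounds within the parent's run thus form at most $1+\log N_l$ runs in expectation. Each other round adds at most two runs. Therefore
$$En_{il}\le(1+\log N_l)\,En_{i,l-1}+2\sum_jE\bar e_{ilj}^2,\qquad n_{i0}=1 .$$
With (18), this gives $\sum_iEn_{il}\le C^l2^{l^2}n$. Since $\tau_l$ decays doubly exponentially,
$$\sum_l\tau_l\sum_iEn_{il}\le Cn. \tag{20}$$

**Step 4: prediction of $h$.** The selected leaf satisfies
$$c_{ia_{ij}}+\langle g_{ia_{ij}},u\rangle-h_i(u)=\sum_l\operatorname{gap}(Q_{ilj}).$$
On a run the gap is constant, so the sum of $\epsilon_j^{-2}\operatorname{gap}^2$ over the run is at most twice its last term. By Cauchy–Schwarz and (18)–(20),
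$$\begin{aligned}\sum_{i,j}\epsilon_j^{-2}E\Big\{\sum_l\operatorname{gap}(Q_{ilj})\Big\}^2&\le2\sum_l\tau_l^{-1}\sum_{i,j}\epsilon_j^{-2}E\operatorname{gap}(Q_{ilj})^2\\&\le C\sum_l\tau_l\sum_iE\Big(n_{il}+\sum_j\bar e_{ilj}^2\Big)\le Cn. \end{aligned}\tag{21}$$

Let $L_j$ list the functions $\Delta_Q/\tau_l$ for all cells $Q$, in all trees and at all levels $l$, that have been selected up to round $j$. By (20), $E|L_J|^2\le\sum_l\tau_l^2\sum_iEn_{il}\le Cn$. Add the scheme of Lemma 2 for these lists. Since
$$g_{ia_{ij}}=\sum_l\tau_l\,(\Delta_{Q_{ilj}}/\tau_l)\qquad\text{and}\qquad\sum_l\tau_l^2\le2,$$
it predicts the $\langle g_{ia_{ij}},u\rangle$ with $\sum_{i,j}\epsilon_j^{-2}E(\text{error})^2\le Cn$.

Let $\mathcal F_j$ be generated by all messages up to round $j$, with $\mathcal F_{-1}$ trivial. Put
$$\hat h_j=E\{h(u)\mid\mathcal F_j\},\qquad D_j=E|h(u)-\hat h_j|^2,\qquad I_j=I(u;\mathcal F_j).$$
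The total weighted cost is at most $C$, and $I_j$ is the sum of the costs up to round $j$. Together with (21) and the preceding prediction bound, this gives
$$\sum_{j=0}^J\epsilon_j^2I_j\le C,\qquad\sum_{j=0}^J\epsilon_j^{-2}D_j\le Cn. \tag{22}$$
Also $D_{-1}\le n$, because $|h_i(u)-h_i(0)|\le1$.

**Step 5: chaining.** A law with mean $x$ has relative entropy at least $|x|^2/2$ with respect to the standard Gaussian law. The messages depend on $\gamma$ only through $u$. Hence $E|E(\gamma\mid\mathcal F_j)|^2\le2I(\gamma;\mathcal F_j)\le2I_j$. By Cauchy–Schwarz and (22),
$$\begin{aligned}E\,\gamma\cdot h(u)&=\sum_{j=0}^JE\big\{E(\gamma\mid\mathcal F_j)\cdot(\hat h_j-\hat h_{j-1})\big\}+E\,\gamma\cdot\{h(u)-\hat h_J\}\\&\le\sum_{j=0}^J\sqrt{2I_jD_{j-1}}+\sqrt{nD_J}\le C\sqrt n+Cn4^{-J}.\end{aligned}$$
The constants do not depend on $J$. Letting $J\to\infty$ proves (5). ∎
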